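\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Nb}{\overline N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Gap}{Gap}
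\DeclareMathOperator{\tr}{tr}

\title{A sharp threshold in the number of proposals for the multiproposal preconditioned Crank--Nicolson algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the step size of the multiproposal preconditioned Crank--Nicolson algorithm (mpCN) should scale with the number $p$ of proposals. The answer holds for every log-concave likelihood on a Hilbert space with a Gaussian prior. No smoothness is needed, hard constraints are allowed, and the constants in the threshold do not depend on the target.

Let $\Delta$ be the relative entropy with respect to the prior that the posterior loses in one Ornstein--Uhlenbeck step with parameter $\rho$. We prove that mpCN has a phase transition at $\sqrt{\log p}=\sqrt\Delta+O(1)$. Above it, the chain mixes from a warm start in order $(1-\rho^2)^{-1}$ steps, which is optimal. Below it, the chain almost never moves. No other selection rule or dependence between the proposals, reversible or not, can lower the critical value of $\log p$ by more than a factor $2+o(1)$. The proof uses Ehrhard's inequality to show that the rank of the current state among the proposals is strongly log-concave, and to build a log-concave part of the posterior on which the chain has a Poincar\'e inequality.

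For potentials with a quadratic majorant we also bound the $L^2$ spectral gap and the burn-in from the prior. For linear inverse problems the optimal speed-up is of order $p^{2/k}$, $e^{2\sqrt{\log p}}$ or $(\log p)^{2s}$, according to whether the problem has rank $k\ge2$, is severely ill-posed or is mildly ill-posed.
\end{abstract}

\noindent\textbf{Keywords}: multiproposal Markov chain Monte Carlo, preconditioned Crank--Nicolson, optimal scaling, Ehrhard's inequality, weak Poincar\'e inequality.\\
\textbf{MSC 2020 Classifications}: 65C40, 60J22, 60E15, 65Y05

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiproposal Markov chain Monte Carlo (MCMC) methods evaluate a target at $p$ candidate states in parallel and move to at most one of them. A larger cloud of candidates should allow longer steps. Whether this is worth the hardware depends on how much longer the steps can be.

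We answer this question for the multiproposal preconditioned Crank--Nicolson algorithm (mpCN) of \cite{GHKM24}, a gradient-free sampler for posteriors with a Gaussian prior. Carigi, Glatt-Holtz, Mondaini and Senn \cite{CGMS26} proved that mpCN mixes at a rate uniform in $p$ and in the dimension when the log-likelihood is bounded and Lipschitz. Their rates do not indicate how to choose the parameter $\rho$, and they pose the optimal relation between $\rho$ and $p$ as an open problem. They also ask how mpCN compares with independent parallel chains and with other multiproposal methods.

For log-concave likelihoods the relation turns out to be an entropy balance: \emph{a cloud of $p$ proposals pays for a step that loses $\log p$ units of relative entropy.} This holds for each posterior separately, with leading constant one.

\subsection{Background and Motivation}

The pCN algorithm \cite{CRSW13} uses a proposal that preserves the prior, so that it remains well defined on function spaces. Its dimension-free spectral gap was established in \cite{HSV14} by the weak Harris theorem, and under other hypotheses in \cite{KR26}. Andrieu, Lee, Power and Wang \cite{ALPW24} obtained an explicit gap of order $1/(L\tr\cC)$ for a convex, $L$-smooth potential minimised at the origin, where $\cC$ is the prior covariance. Their method needs a lower bound on the acceptance probability at every state. For rough or constrained targets no useful bound of this kind need exist.

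Multiproposal methods go back to multiple-try Metropolis \cite{LLW00} and to Tjelmeland's construction \cite{Tje04}. Their tuning has been studied through scaling limits for product targets \cite{BDM12,GMZ23}, and their $p=\infty$ kernels are identified in \cite{GHKM26}. Pozza and Zanella \cite{PZ24} proved that a reversible scheme gains at most a factor $p$ in spectral gap over one proposal. For random walk proposals on well-conditioned targets they showed that the gain is at most polylogarithmic. These are upper bounds, and they leave open what a given algorithm achieves on a given posterior.

At $p=\infty$, mpCN is a proximal sampler \cite{LST21,CCSW22}, whose mixing is well understood. This does not settle the case of finite $p$. The stationary chain rejects with probability at least $1/(p+1)$, so a coupling with the limit breaks down after about $p$ steps. In applications the mixing time is far longer than that.

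\subsection{Overview of the main results}

Let $\X$ be an infinite-dimensional separable Hilbert space and $\mu_0=\cN(0,\cC)$, with $\cC$ injective and trace class. The target is
\begin{equation}\label{eq:target}
\mu(dx)=f(x)\,\mu_0(dx),\qquad f\propto e^{-\Phi}.
\end{equation}
Throughout, $\Phi:\X\to(-\infty,\infty]$ is \emph{convex and lower semicontinuous}, with $\mu_0(\Phi<\infty)>0$. For $\rho\in[0,1)$ put
\[
\delta=1-\rho^2,\qquad Q(x,\cdot)=\cN(\rho x,\delta\,\cC).
\]
We call $\delta$ the step size. From a state $x$, mpCN draws $Z\sim Q(x,\cdot)$ and then $Y_1,\dots,Y_p$ independently from $Q(Z,\cdot)$. It sets $Y_0=x$ and moves to $Y_j$, $0\le j\le p$, with probability proportional to $f(Y_j)$. We write $P_p$ for its kernel. With $D$ denoting relative entropy, the \emph{entropy drop} of the step is
\begin{equation}\label{eq:Delta}
\Delta=\Delta(\delta):=D(\mu\,|\,\mu_0)-D(\mu Q\,|\,\mu_0).
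\end{equation}
It is finite, nonnegative and, by data processing, nondecreasing in $\delta$.

\begin{Theorem}\label{thm:intro}
For every target \eqref{eq:target}, every $p\ge1$ and every $\delta\in(0,1]$:
\begin{enumerate}
\item \emph{Threshold.} The stationary acceptance rate of mpCN passes from near $0$ to near $1$ as $\sqrt{\log p}$ crosses a window of bounded width around $\sqrt\Delta$.
\item \emph{Mixing.} Above the window, mpCN mixes from a warm start in order $1/\delta$ steps. Below it, the mixing time exceeds $1/\delta$ by a factor that diverges with the distance to the window.
\item \emph{Optimality.} Every $\mu$-invariant kernel that selects among $p$ proposals with the same marginal law as those of mpCN needs at least order $1/\delta$ steps. It can attain this order only if $\log p\ge\Delta/2-O(1+\sqrt\Delta)$.
\end{enumerate}
\end{Theorem}

The resulting tuning rule is
\begin{equation}\label{eq:rule}
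\Delta(1-\rho^2)\approx\log p .
\end{equation}
If $\Delta$ grows at least like a power of $\delta$, this rule gives the optimal mixing time over all step sizes and all selection rules, up to a constant (Corollary \ref{cor:opt}). Theorem \ref{thm:gap} adds an $L^2_\mu$ spectral gap and a burn-in bound from the prior, with explicit dependence on $p$ and $\rho$, when $\Phi$ has a quadratic majorant.

\subsection{Elements of the proofs}

Given $Z$, mpCN performs one step of iterated importance resampling \cite{ALV18}. Chatterjee and Diaconis \cite{CD18} showed that importance sampling needs about $e^{D}$ samples, provided that the log-weights concentrate. We obtain the necessary concentration from convexity alone. Measure the rank of $f(X)$ among the values $f(Y)$, $Y\sim Q(Z,\cdot)$, on the scale of Gaussian quantiles. Ehrhard's inequality shows that the quantile function is log-concave jointly in the rank and in $Z$. Integrating out $Z$, the rank has a strongly log-concave law on the line, so it lies within $O(1)$ of $\sqrt{2\Delta}$. For a fixed $Z$, the log-concavity of the quantile function is the classical property of the Gaussian rearrangement of a convex function \cite{Ehr83,Val19}.

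A high acceptance rate does not by itself give mixing, since the few states that reject could form a bottleneck. To exclude this, we cap $f$ at the level that the cloud can reach from each state. The capped density is again log-concave, and it carries almost all of the mass. We show that the Dirichlet form of mpCN controls the variance under the capped measure. Log-concave minorants of this kind originate in the analysis of the ball walk \cite{KLS97,LV07}. The outcome is a weak Poincar\'e inequality in the sense of \cite{RW01,ALPW22}. To pass from the diffusion to the chain we replace a test function by a trimmed mean of its values at the selected proposal; see \cite{Transfer} for a related transfer of Poincar\'e inequalities to Markov chains.

\subsection{Summary of case studies}

For linear Gaussian inverse problems our upper and lower bounds on the optimally tuned spectral gap agree up to constants. The gain from $p$ proposals depends on the spectrum of the problem. It can be any power of $\log p$ greater than one, or a power of $p$. Independent parallel chains do not shorten their own burn-in at all. This is consistent with the shorter warm-up observed in \cite{CGMS26}.

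\subsection{Organisation of the manuscript}

Section \ref{sec:prelim} fixes notation and lists the published results that we use. The main results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:cases} contains the case studies and Section \ref{sec:outlook} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

A proper lower semicontinuous convex function has a continuous affine minorant. Hence $f$ is finite, upper semicontinuous (u.s.c.), log-concave and in $L^q(\mu_0)$ for all $q<\infty$. Let $(c_i,e_i)$ be the eigenpairs of $\cC$. The coordinates $x_i=\langle x,e_i\rangle/\sqrt{c_i}$ are independent standard normal variables under $\mu_0$. We write $(\cH,|\cdot|)$ for the Cameron--Martin space and $\nabla$ for the gradient along $\cH$.

Let $\gamma$ be the standard normal law on $\R$ and $\Nb(r)=\gamma((r,\infty))$. We use
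\begin{equation}\label{eq:tails}
\Nb(r)\ge e^{-(r_++2)^2/2}\quad(r\in\R),\qquad \Nb(r)\le e^{-r^2/2}\quad(r\ge0).
\end{equation}
The first bound follows by integrating the hazard rate, which is at most $r+1$ on $[0,\infty)$.

For a $\mu$-invariant kernel $P$ with stationary chain $(X_n)$, set
\[
\cE_P(g)=\tfrac12\E\big(g(X_1)-g(X_0)\big)^2,\qquad \Gap(P)=\inf_g\frac{\cE_P(g)}{\Var_\mu(g)} .
\]
A law $\nu$ is \emph{$M$-warm} if $\nu\le M\mu$. We fix $M\ge3$ and $\eps\in(0,1/4]$, and define
\[
T(P)=\min\Big\{n:\ \sup_{\nu\le M\mu}\|\nu P^n-\mu\|_{TV}\le\eps\Big\}.
\]

\subsection{Multiproposal pCN}

The kernel $Q$ is $\mu_0$-reversible. So if $X\sim\mu$ and $Z\sim Q(X,\cdot)$, then $(Z,X)$ has law $f(x)\mu_0(dz)Q(z,dx)$. Let $\E_z$ denote expectation over independent $Y_0,\dots,Y_p\sim Q(z,\cdot)$. With $0/0=0$, exchangeability gives
\begin{align}
\langle g,P_pg\rangle_\mu&=\frac1{p+1}\int\E_z\frac{\big(\sum_{j=0}^pf(Y_j)g(Y_j)\big)^2}{\sum_{j=0}^pf(Y_j)}\,\mu_0(dz),\notag\\
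\cE_p(g):=\cE_{P_p}(g)&=\frac p2\int\E_z\frac{f(Y_0)f(Y_1)\,(g(Y_0)-g(Y_1))^2}{\sum_{j=0}^pf(Y_j)}\,\mu_0(dz).\label{eq:dirichlet}
\end{align}
Thus the reversible kernel $P_p$ is a nonnegative operator on $L^2_\mu$, and
\begin{equation}\label{eq:sublinear}
\cE_{p'}(g)\le\frac{p'}p\,\cE_p(g)\qquad\text{for }p'\ge p .
\end{equation}
The dependence of such Dirichlet forms on $p$ is studied in more detail in \cite{LV25}. We write $\bP_x$ for the law of one mpCN step from $x$, and $S=\sum_{j=1}^pf(Y_j)$ for the total weight of the cloud.

\subsection{General multiproposal kernels}

Each mpCN proposal has marginal law $Q^2(x,\cdot)=\cN\big((1-\delta)x,\delta(2-\delta)\cC\big)$.

\begin{Definition}\label{def:kernel}
A \emph{$p$-proposal kernel with step $\delta$} is a $\mu$-invariant Markov kernel $P$ of the following form. From $x$, draw $(Y_1,\dots,Y_p)$ from any joint law whose marginals all equal $Q^2(x,\cdot)$. Set $Y_0=x$, choose $J\in\{0,\dots,p\}$ by any randomised rule, and move to $Y_J$. The \emph{acceptance rate} $\alpha(P)$ is the probability that $J\ne0$ when $x\sim\mu$.
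\end{Definition}

Reversibility is not required. The class contains $P_p$, as well as pCN and the multiple-try pCN of \cite{GHKM26,CGMS26} run with parameter $1-\delta$.

\subsection{Convexity in Gaussian space}

We use the following published results.

\smallskip\noindent
\textbf{Ehrhard's inequality} \cite{Ehr83}, \cite[Section 4.2]{Bog98}. Let $A_1,A_2\subset\X$ be closed and convex with $\mu_0(A_i)\ge\Nb(r_i)$, and let $\theta\in[0,1]$. Every Borel set containing $\theta A_1+(1-\theta)A_2$ has measure at least $\Nb(\theta r_1+(1-\theta)r_2)$.

\smallskip\noindent
\textbf{Pr\'ekopa's theorem} \cite{Pre73,Bor74,FU00}. If $F$ is Borel and log-concave on $\R^d\times\X$, then $v\mapsto\int F(v,x)\mu_0(dx)$ is log-concave.

\smallskip\noindent
\textbf{Nelson's inequality} \cite{Nel73}. $\|Q^2k\|_{L^2(\mu_0)}\le\|k\|_{L^{1+\rho^4}(\mu_0)}$.

\smallskip\noindent
\textbf{Poincar\'e and logarithmic Sobolev inequalities} \cite{BL76,BL00}. Call $u$ \emph{regular} if it is bounded, Borel and continuously differentiable along $\cH$ with bounded gradient. For regular $u$ and Borel log-concave $w$ with $0\le w\le f$,
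\begin{equation}\label{eq:PI}
\inf_{c\in\R}\int(u-c)^2w\,d\mu_0\le\int|\nabla u|^2w\,d\mu_0,\qquad \Ent_\mu(u^2)\le2\int|\nabla u|^2d\mu .
\end{equation}
The references prove these for log-concave perturbations of the standard Gaussian on $\R^d$. To pass to $\X$, replace $u$, $w$ and $f$ by their $\mu_0$-conditional expectations given $x_1,\dots,x_d$. Log-concavity is preserved by Pr\'ekopa's theorem, and $|\nabla u_d|\le\E[|\nabla u|\mid x_1,\dots,x_d]$. Martingale convergence then gives \eqref{eq:PI}.

\section{Main Results}\label{sec:results}

The first two theorems make Theorem \ref{thm:intro} precise. Set $\omega=3+2\sqrt{\log(3M/\eps)}$.

\begin{Theorem}[Threshold for mpCN]\label{thm:main}
Let $p\ge1$, $\delta\in(0,1]$ and $s\ge0$.
\begin{enumerate}
\item If $\sqrt{2\log p}\ge\sqrt{2\Delta}+3+s$, then $\alpha(P_p)\ge1-2e^{-s^2/8}$. If $\sqrt{2\log p}\le\sqrt{2\Delta}-3-s$, then $\alpha(P_p)\le2e^{-s^2/8}$.
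\item The mixing time satisfies
\begin{equation}\label{eq:mix}
\frac1{4\delta\,\alpha(P_p)}\le T(P_p)\le\frac{400\log(M/\eps)}{\delta}\,\max\Big\{1,\ \frac1p\exp\Big(\tfrac12\big(\sqrt{2\Delta}+\omega\big)^2\Big)\Big\}.
\end{equation}
\end{enumerate}
\end{Theorem}

So $1/4\le\delta\,T(P_p)\le400\log(M/\eps)$ once $\sqrt{2\log p}\ge\sqrt{2\Delta}+\omega$, however small $\delta$ is. In the second case of item 1, $\delta\,T(P_p)\ge e^{s^2/8}/8$.

\begin{Theorem}[Limits of all selection rules]\label{thm:lower}
Every $p$-proposal kernel $P$ with step $\delta$ satisfies
\begin{gather}
\alpha(P)\le p\,\|Q\sqrt f\|_{L^2(\mu_0)}^2\le p\exp\Big(-\tfrac14\big(\sqrt{2\Delta}-3\big)_+^2\Big),\label{eq:alpha}\\
T(P)\ge\frac1{4\delta\,\alpha(P)},\qquad \Gap(P)\le\delta\,\alpha(P).\label{eq:Tlower}
\end{gather}
\end{Theorem}

\begin{Corollary}[Optimal scaling]\label{cor:opt}
\leavevmode
\begin{enumerate}
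\item Let $\vartheta>0$ and let $P$ be a $p$-proposal kernel with step $\delta$. Then mpCN with the same step and $p'\ge p^{2+\vartheta}$ proposals satisfies $\delta T(P_{p'})\le C(\delta T(P))^{2+\vartheta}$, where $C=C(\vartheta,M,\eps)$.
\item Suppose that for some $K\ge1$ and $\kappa>0$,
\begin{equation}\label{eq:growth}
\Delta(\delta)\le K(\delta/\delta')^\kappa\Delta(\delta')\qquad\text{whenever }0<\delta\le\delta'\le1 .
\end{equation}
Let $\delta_p=\sup\{\delta\in(0,1]:\Delta(\delta)\le\log(p+1)\}$. Then mpCN with step $(2K)^{-1/\kappa}\delta_p$ has $T(P_p)\le C/\delta_p$, and every $p$-proposal kernel, with any step, has $T(P)\ge c/\delta_p$. Here $c,C>0$ depend only on $K,\kappa,M,\eps$.
\end{enumerate}
\end{Corollary}

Under \eqref{eq:growth}, each of any number of independent pCN chains needs order $1/\delta_1$ steps. The gain in warm-start mixing time from using the $p$ processors within one chain is therefore of exact order $\delta_p/\delta_1$.

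A spectral gap is sensitive to every state, so it requires an assumption that is uniform in $x$.

\begin{Assumption}\label{ass}
The potential $\Phi$ is finite and bounded below, and is normalised so that $\inf\Phi=0$. There is a bounded nonnegative self-adjoint operator $A$ such that for each $x$ some $a_x\in\X$ satisfies
\[
\Phi(x+v)\le\Phi(x)+\langle a_x,v\rangle+\tfrac12\langle v,Av\rangle+1\qquad\text{for all }v\in\X .
\]
\end{Assumption}

The majorant exists if the Hessian of $\Phi$ is at most $A$. It also exists if $\Phi$ is $L$-Lipschitz, with $a_x=0$ and $A=L^2I/2$. Define
\[
H=\cC^{1/2}A\cC^{1/2},\qquad B=\inf_{m\in\cH}\big\{\Phi(m)+2|m|^2\big\},\qquad V=\int\Phi\,d\mu_0 .
\]

\begin{Theorem}[Spectral gap and burn-in]\label{thm:gap}
There are absolute constants $C_0,C_1\ge1$ such that, under Assumption \ref{ass} and with $p_0=C_0\,e^{\delta B}\det(I+16\delta H)^{1/2}$:
\begin{enumerate}
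\item $\Gap(P_p)\ge\dfrac{\delta}{360}\min\Big\{1,\dfrac p{p_0}\Big\}$ for every $p\ge1$.
\item If $p\ge p_0$, then $\|\mu_0P_p^n-\mu\|_{TV}\le\eps$ for all $n\ge\dfrac{C_1}{\eps\delta}\log\dfrac{3p(1+V)}{\delta}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Add to $\Phi$ a measurable function of oscillation at most $b$. By \eqref{eq:dirichlet}, the gap decreases by at most a factor $e^{2b}$. So item 1 extends to these nonconvex potentials, and in particular to all bounded ones. For $p=1$ and an $L$-smooth $\Phi$ minimised at $0$, item 1 recovers the order of the bound in \cite{ALPW24}, with $L\tr\cC$ replaced by the smaller quantity $\tr H$.
\end{Remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The Gaussian rank}

For a u.s.c.\ log-concave $F:\X\to[0,\infty)$ define, with $\sup\emptyset=0$,
\[
F^*(z,r)=\sup\big\{a>0:\ Q(z,\{F\ge a\})\ge\Nb(r)\big\},\qquad z\in\X,\ r\in\R .
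\]
This is finite and nondecreasing in $r$. Since $a\mapsto Q(z,\{F\ge a\})$ is left-continuous, for $a>0$ we have
\begin{equation}\label{eq:equiv}
F^*(z,r)\ge a\iff Q(z,\{F\ge a\})\ge\Nb(r).
\end{equation}

\begin{Lemma}\label{lem:quantile}
The function $F^*$ is u.s.c.\ and log-concave on $\X\times\R$. If $G\sim\gamma$ and $Y\sim Q(z,\cdot)$, then $F^*(z,G)$ and $F(Y)$ have the same law.
\end{Lemma}

\begin{proof}
The sets $A(z,a)=\{\xi:F(\rho z+\sqrt\delta\,\xi)\ge a\}$ are closed and convex, and $Q(z,\{F\ge a\})=\mu_0(A(z,a))$. By Fatou's lemma this is u.s.c.\ in $z$, so \eqref{eq:equiv} shows that $F^*$ is u.s.c.

Suppose $a_i=F^*(z_i,r_i)>0$ for $i=1,2$. Then $\mu_0(A(z_i,a_i))\ge\Nb(r_i)$. Log-concavity of $F$ gives
\[
\theta A(z_1,a_1)+(1-\theta)A(z_2,a_2)\subset A\big(\theta z_1+(1-\theta)z_2,\ a_1^\theta a_2^{1-\theta}\big).
\]
By Ehrhard's inequality and \eqref{eq:equiv}, $F^*$ is at least $a_1^\theta a_2^{1-\theta}$ at $\theta(z_1,r_1)+(1-\theta)(z_2,r_2)$. The last claim follows from \eqref{eq:equiv}, because $\Nb(G)$ is uniform on $(0,1)$.
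\end{proof}

From now on $L=f^*$. By Lemma \ref{lem:quantile}, $\int L(z,r)\gamma(dr)=Qf(z)$. So we may define a random pair
\[
(Z,R)\sim L(z,r)\,\mu_0(dz)\,\gamma(dr),\qquad \bar r=\E R .
\]
We call $R$ the \emph{Gaussian rank}.

\begin{Lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}
\item[(a)] $(Z,L(Z,R))$ has the law of $(Z',f(X))$, where $X\sim\mu$ and $Z'\sim Q(X,\cdot)$.
\item[(b)] $\Var R\le1$ and $\E e^{\theta(R-\bar r)}\le e^{\theta^2/2}$ for all $\theta\in\R$. In particular $\bP(R\ge\bar r+s)$ and $\bP(R\le\bar r-s)$ are at most $e^{-s^2/2}$ for $s\ge0$.
\item[(c)] $0\le\bar r\le\sqrt{2\Delta}\le\bar r+3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For bounded Borel $\varphi$, Lemma \ref{lem:quantile} gives
\[
\iint\varphi(z,f(x))f(x)\,Q(z,dx)\mu_0(dz)=\iint\varphi(z,L(z,r))L(z,r)\,\gamma(dr)\mu_0(dz).
\]

(b) The density of $R$ with respect to $\gamma$ is $\lambda(r)=\int L(z,r)\mu_0(dz)$, which is log-concave by Pr\'ekopa's theorem. The second derivative of $\theta\mapsto\log\E e^{\theta R}$ is the variance of the law proportional to $e^{\theta r}\lambda(r)\gamma(dr)$. This is at most $1$ by the Poincar\'e inequality on $\R$.

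(c) Since $\lambda$ is nondecreasing, $\bar r\ge0$. The density of $\mu Q$ is $Qf$, so (a) gives
\[
\Delta=\E\log\frac{L(Z,R)}{Qf(Z)}=D\big(\mathrm{Law}(Z,R)\,\big|\,\mathrm{Law}(Z)\otimes\gamma\big).
\]
The variational formula for entropy, tested on $\bar rR$, yields $\Delta\ge\bar r^2/2$. Next, $L(z,r)\Nb(r)\le Qf(z)$, because $L(z,\cdot)$ is nondecreasing. By \eqref{eq:tails},
\[
2\Delta\le-2\,\E\log\Nb(R)\le\E(R_++2)^2\le\big(\sqrt{\bar r^2+1}+2\big)^2\le(\bar r+3)^2 .\qedhere
\]
\end{proof}

\subsection{The acceptance rate of mpCN}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 1]
Let $G_0,\dots,G_p$ be independent with law $\gamma$, and independent of $(Z,R)$. We claim that for every $t\in\R$,
\begin{equation}\label{eq:two}
1-\alpha(P_p)\le\bP(R>t)+\frac1{p\Nb(t)},\qquad \alpha(P_p)\le\bP(R\le t)+p\Nb(t).
\end{equation}
By Lemmas \ref{lem:quantile} and \ref{lem:rank}(a),
\[
1-\alpha(P_p)=\E\,\frac{L(Z,R)}{L(Z,R)+\sum_{j=1}^pL(Z,G_j)} .
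\]
On $\{R\le t\}$ the ratio is at most $1/(1+N)$, where $N=\#\{1\le j\le p:G_j>t\}$ is binomial. Since $\E[1/(1+N)]\le1/(p\Nb(t))$, the first bound follows.

For the second, write
\[
\alpha(P_p)=p\int\E\,\frac{L(z,G_0)L(z,G_1)}{\sum_{j=0}^pL(z,G_j)}\,\mu_0(dz).
\]
Given $G_1$, the $p$ ratios $L(z,G_i)/\sum_jL(z,G_j)$ with $i\ne1$ are exchangeable and sum to at most $1$. So the event $\{G_1\le t\}$ contributes at most $\int\E[L(z,G_1);G_1\le t]\mu_0(dz)=\bP(R\le t)$. On $\{G_1>t\}$ bound the fraction by $L(z,G_0)$. This contributes at most $p\Nb(t)$, and \eqref{eq:two} is proved.

Put $\ell=\sqrt{2\log p}$. In the first case of item 1, $\ell\ge\bar r+3+s$. Take $t=\bar r+s/2$, so that $t+2\le\ell-s/2$. Then $\bP(R>t)\le e^{-s^2/8}$, and \eqref{eq:tails} gives $1/(p\Nb(t))\le\exp(\frac12(\ell-s/2)^2-\frac12\ell^2)\le e^{-s^2/8}$.

In the second case $\ell\le\bar r-s$. Take $t=\ell+s/2$. Then $\bP(R\le t)\le e^{-s^2/8}$ and $p\Nb(t)\le e^{(\ell^2-t^2)/2}\le e^{-s^2/8}$.
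\end{proof}

\subsection{A weak Poincar\'e inequality}

The next lemma replaces an arbitrary function by a regular one, at a cost controlled by the Dirichlet form. It does not use convexity.

\begin{Lemma}\label{lem:smooth}
Let $w$ be Borel with $0\le w\le f$, and suppose that $\bP_x(S\ge w(x))\ge7/8$ for every $x$. For every bounded Borel $g$ there is a regular $u$ with
\begin{equation}\label{eq:smooth}
\int(g-u)^2w\,d\mu_0\le36\,\cE_p(g),\qquad \int|\nabla u|^2w\,d\mu_0\le\frac{144\rho^2}\delta\,\cE_p(g).
\end{equation}
If $w$ is also log-concave, then
\begin{equation}\label{eq:weighted}
\inf_{c\in\R}\int(g-c)^2w\,d\mu_0\le\frac{180}\delta\,\cE_p(g).
\end{equation}
\end{Lemma}

\begin{proof}
By scaling assume $0\le g\le1$. An mpCN step can be carried out in two stages. First choose $Y^*$ among $Y_1,\dots,Y_p$ with probabilities $f(Y_j)/S$, or uniformly if $S=0$. Then move to $Y^*$ with probability $S/(f(x)+S)$. Put
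\[
\eta(x)^2=\E_x\big[(g(Y^*)-g(x))^2;\ S\ge w(x)\big].
\]
When $S\ge w(x)$ we have $f(x)S/(f(x)+S)\ge w(x)/2$. Therefore
\begin{equation}\label{eq:eta}
\cE_p(g)=\frac12\int\E_x\Big[\frac{f(x)S}{f(x)+S}\,(g(Y^*)-g(x))^2\Big]\mu_0(dx)\ge\frac14\int\eta^2w\,d\mu_0 .
\end{equation}

Let $F_s(x)=\bP_x(g(Y^*)>s)$. By Chebyshev's inequality, $\bP_x(|g(Y^*)-g(x)|>3\eta(x))\le\frac18+\frac19<\frac14$. Hence
\begin{equation}\label{eq:Fs}
F_s(x)>\tfrac34\ \text{ for }s<g(x)-3\eta(x),\qquad F_s(x)<\tfrac14\ \text{ for }s>g(x)+3\eta(x).
\end{equation}
The law of $Y^*$ given $Z$ does not involve $x$. So $F_s=Qk_s$ for a Borel function $k_s$ with values in $[0,1]$. By the Cameron--Martin formula $F_s$ is smooth along $\cH$, and
\[
|\nabla F_s|\le\frac\rho{\sqrt\delta}\int r_+\,\gamma(dr)=\frac\rho{\sqrt{2\pi\delta}} .
\]

Fix a nondecreasing $C^1$ function $\psi$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$, with $\psi'\le\sqrt{2\pi}$. Define
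\[
u(x)=\int_0^1\psi(F_s(x))\,ds .
\]
This function is regular, and \eqref{eq:Fs} gives $|u-g|\le3\eta$. Also $\psi'(F_s(x))=0$ unless $|s-g(x)|\le3\eta(x)$, so $|\nabla u|\le6\rho\eta/\sqrt\delta$. Together with \eqref{eq:eta} this proves \eqref{eq:smooth}.

Finally, \eqref{eq:weighted} follows from \eqref{eq:smooth}, \eqref{eq:PI} and the triangle inequality in $L^2(w\mu_0)$, since $(6\sqrt\delta+12\rho)^2\le180$.
\end{proof}

We now construct a log-concave $w$ that carries most of the mass of $f$.

\begin{Proposition}\label{prop:wpi}
For all $p\ge1$, $t\in\R$ and Borel $g:\X\to[0,1]$,
\[
\Var_\mu(g)\le\frac{180}\delta\max\Big\{1,\frac4{p\Nb(t)}\Big\}\,\cE_p(g)+16\,\bP(R>t).
\]
\end{Proposition}

\begin{proof}
Let $p'=\max\{p,\lceil3/\Nb(t)\rceil\}$ and let $r_0$ satisfy $\Nb(r_0)=15/16$. The function $L_t=L(\cdot,t)$ is finite, u.s.c.\ and log-concave, so Lemma \ref{lem:quantile} applies to it. Set
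\[
\Lambda(x)=(L_t)^*(x,r_0),\qquad w=\min\{f,\Lambda\}.
\]
Then $w$ is log-concave.

\emph{A cloud of $p'$ proposals reaches the level $w$.} Suppose $\Lambda(x)>0$, as otherwise there is nothing to check. By \eqref{eq:equiv}, $L(Z,t)\ge\Lambda(x)$ with $\bP_x$-probability at least $15/16$. Given such a $Z$, \eqref{eq:equiv} shows that each proposal has $f(Y_j)\ge\Lambda(x)$ with probability at least $\Nb(t)$. The chance that none does is at most $e^{-3}<1/16$. So $\bP_x(S\ge w(x))\ge7/8$, and \eqref{eq:weighted} holds with $\cE_{p'}$.

\emph{Little mass is lost.} If $f(x)>\Lambda(x)$, then \eqref{eq:equiv} gives $Q(x,\{L_t<f(x)\})>1/16$. Integrating against $\mu$ and using Lemma \ref{lem:rank}(a),
\[
\int(f-w)\,d\mu_0\le\mu(f>\Lambda)\le16\,\bP\big(L(Z,t)<L(Z,R)\big)\le16\,\bP(R>t).
\]

The infimum in \eqref{eq:weighted} is attained at some $c\in[0,1]$. For this $c$,
\[
\Var_\mu(g)\le\int(g-c)^2w\,d\mu_0+\int(f-w)\,d\mu_0\le\frac{180}\delta\,\cE_{p'}(g)+16\,\bP(R>t).
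\]
Now apply \eqref{eq:sublinear} and $\lceil3/\Nb(t)\rceil\le4/\Nb(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 2]
The lower bound is a case of \eqref{eq:Tlower}, which is proved below. For the upper bound take $t=\bar r+\omega-3$. Lemma \ref{lem:rank}(b) gives $16M^2\,\bP(R>t)\le2\eps^2$. By \eqref{eq:tails} and Lemma \ref{lem:rank}(c),
\[
4/\Nb(t)\le4e^{(t+2)^2/2}\le e^{(t+3)^2/2}\le\exp\big(\tfrac12(\sqrt{2\Delta}+\omega)^2\big).
\]
Let $\tau$ be the coefficient of $\cE_p(g)$ in Proposition \ref{prop:wpi}.

Let $\nu$ be $M$-warm. By reversibility $\nu P_p^n$ has density $g_n=P_p^ng_0\in[0,M]$ with respect to $\mu$. Put $v_n=\Var_\mu(g_n)$, so that $v_0\le M$. Since $0\le P_p\le I$,
\begin{equation}\label{eq:decay}
v_n-v_{n+1}=\langle g_n,(I-P_p^2)g_n\rangle_\mu\ge\cE_p(g_n).
\end{equation}
Proposition \ref{prop:wpi}, applied to $g_n/M$, gives $\cE_p(g_n)\ge(v_n-2\eps^2)/\tau$. Hence $v_n\le Me^{-n/\tau}+2\eps^2$. For $n\ge2\tau\log(M/\eps)$ we obtain $\|\nu P_p^n-\mu\|_{TV}\le\frac12\sqrt{v_n}\le\eps$.
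\end{proof}

\subsection{Lower bounds for general kernels}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\alpha=\alpha(P)$.

\emph{Step 1: the acceptance rate.} For the stationary chain let $\Pi(dx,dy)=\bP(X_0\in dx,X_1\in dy,J\ne0)$. This measure has mass $\alpha$, and $\Pi\le p\,\mu(dx)Q^2(x,dy)$. Its two marginals agree, because each is $\mu$ minus the measure $\bP(X_0\in\cdot\,,J=0)$.

Let $h_n=\min\{n,\max\{\sqrt f,1/n\}\}$. Equality of the marginals gives $\int\log(h_n(y)/h_n(x))\,d\Pi=0$. Using $a\ge1+\log a$,
\[
\alpha\le\int\frac{h_n(y)}{h_n(x)}\,d\Pi\le p\iint f(x)\frac{h_n(y)}{h_n(x)}\,Q^2(x,dy)\mu_0(dx).
\]
The last integrand is at most $f(x)+\sqrt{f(x)}(1+\sqrt{f(y)})$ and tends to $\sqrt{f(x)f(y)}$. So $\alpha\le p\|Q\sqrt f\|^2_{L^2(\mu_0)}$. For reversible $P$ this also follows from \cite[Theorem 1]{PZ24}.

By Lemma \ref{lem:quantile} and the Cauchy--Schwarz inequality,
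\[
\big(Q\sqrt f(z)\big)^2=\Big(\int\sqrt{L(z,r)}\,\gamma(dr)\Big)^2\le e^{\theta^2/2}\int L(z,r)e^{-\theta r}\gamma(dr).
\]
Integrate in $z$ and use Lemma \ref{lem:rank}(b). This gives $\|Q\sqrt f\|^2_{L^2(\mu_0)}\le e^{\theta^2-\theta\bar r}$. The choice $\theta=\bar r/2$ and Lemma \ref{lem:rank}(c) prove \eqref{eq:alpha}.

\emph{Step 2: the mixing time.} Run the stationary chain for $n$ steps and let $N_n$ count the steps with $J\ne0$. Thus $\E N_n=n\alpha$. The $j$th proposal at step $k$ equals $(1-\delta)X_{k-1}+\sqrt{\delta(2-\delta)}\,\xi_{k,j}$, where $\xi_{k,j}$ has law $\mu_0$ given all earlier steps.

Fix times $k_1<\dots<k_l\le n$ and indices $j_1,\dots,j_l$. The vector $(X_0,\xi_{k_1,j_1},\dots,\xi_{k_l,j_l})$ has law $\mu\otimes\mu_0^{\otimes l}$, which is absolutely continuous with respect to $\mu_0^{\otimes(l+1)}$. Let $W$ be the linear combination of its entries that equals $X_n$ when exactly these proposals are accepted. Under $\mu_0^{\otimes(l+1)}$ the coordinate pairs $(X_{0,i},W_i)$ are independent standard bivariate normal vectors with correlation $(1-\delta)^l$. The strong law of large numbers applies to them. There are only finitely many choices of times and indices, so almost surely
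\[
\lim_{d\to\infty}\frac1d\sum_{i=1}^d\one\{X_{0,i}>0\ge X_{n,i}\}=\frac{\arccos\big((1-\delta)^{N_n}\big)}{2\pi}\le\frac14\sqrt{\delta N_n}.
\]
Here we used $\arccos a\le\frac\pi2\sqrt{1-a}$ on $[0,1]$. Taking expectations,
\[
\liminf_{i\to\infty}\bP(X_{0,i}>0\ge X_{n,i})\le\tfrac14\sqrt{\delta n\alpha}.
\]

The functions $\operatorname{sign}(x_i)$ are orthonormal in $L^2(\mu_0)$, and $f\in L^2(\mu_0)$. So $\mu(x_i>0)\to1/2$, and $\nu_i=\mu(\,\cdot\mid x_i>0)$ is $3$-warm for large $i$. Testing on the event $\{x_i>0\}$,
\[
\limsup_{i\to\infty}\|\nu_iP^n-\mu\|_{TV}\ge\tfrac12-\tfrac12\sqrt{\delta n\alpha}.
\]
At $n=T(P)$ the left side is at most $1/4$. Hence $\delta n\alpha\ge1/4$.

\emph{Step 3: the gap.} The sequences $(x_i)$ and $((x_i^2-1)/\sqrt2)$ are orthonormal in $L^2(\mu_0)$, so $\Var_\mu(x_i)\to1$. The averages $d^{-1}\sum_{i\le d}(y_i-x_i)^2$ tend to $2\delta$ in $L^2(\mu_0(dx)Q^2(x,dy))$. As $f\in L^2(\mu_0)$, they also converge in $L^1(\Pi)$. Therefore $d^{-1}\sum_{i\le d}\cE_P(x_i)\to\delta\alpha$, and $\Gap(P)\le\delta\alpha$.
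\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
Let $a=(\sqrt{2\Delta}-3)_+$. For item 1, Theorem \ref{thm:lower} gives $4\delta T(P)\ge\max\{1,e^{a^2/4}/p\}$. Also $\frac12(a+3+\omega)^2\le(2+\vartheta)a^2/4+C(\vartheta,\omega)$. Insert both bounds in \eqref{eq:mix}.

For item 2, letting $\delta'\uparrow\delta_p$ in \eqref{eq:growth} shows that the stated step has $\Delta\le\frac12\log(p+1)$. Then $\exp(\frac12(\sqrt{2\Delta}+\omega)^2)\le e^{2\Delta+\omega^2}\le2pe^{\omega^2}$, and \eqref{eq:mix} gives the upper bound.

Now let $P$ have step $\delta=y\delta_p$. By \eqref{eq:Tlower} it suffices to bound $y\,\alpha(P)$. This is immediate if $y^\kappa\le8K$. Otherwise, comparing $\delta$ in \eqref{eq:growth} with steps that decrease to $\delta_p$ gives $\Delta(\delta)\ge y^\kappa\log(p+1)/K$. Since $a^2\ge\Delta-9$, \eqref{eq:alpha} yields
\[
\alpha(P)\le e^{9/4}(p+1)^{1-y^\kappa/(4K)}\le e^{9/4}\,2^{-y^\kappa/(8K)} .
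\]
So $y\,\alpha(P)$ is bounded in terms of $K$ and $\kappa$.
\end{proof}

\subsection{Spectral gap and burn-in from the prior}

Assumption \ref{ass} is in force in this subsection. It allows us to take $w=f$ in Lemma \ref{lem:smooth}.

\begin{Lemma}\label{lem:uniform}
If $C_0$ is a large enough absolute constant and $p\ge p_0$, then $\bP_x\big(S\ge e^{\delta\Phi(x)}f(x)\big)\ge7/8$ for every $x$.
\end{Lemma}

\begin{proof}
Choose $m\in\cH$ with $\Phi(m)+2|m|^2\le B+1$, and put $y=\rho^2x+\delta m$. Convexity gives $\Phi(y)\le(1-\delta)\Phi(x)+\delta\Phi(m)$. With independent $\xi_0,\dots,\xi_p\sim\mu_0$, the proposals are
\[
Y_j=y+v_j,\qquad v_j=\sqrt\delta\,(\zeta+\xi_j),\qquad \zeta=\rho\xi_0-\sqrt\delta\,m .
\]
By Assumption \ref{ass},
\begin{equation}\label{eq:W}
f(Y_j)\ge f(x)\,e^{\delta\Phi(x)-\delta\Phi(m)-1}\,W_j,\qquad W_j=\one\{\langle a_y,v_j\rangle\le0\}\,e^{-\langle v_j,Av_j\rangle/2}.
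\end{equation}
Given $\xi_0$, the $W_j$ are independent and identically distributed in $[0,1]$. Call their mean $\overline W$.

Let $(h_i,e_i')$ be the eigenpairs of the trace class operator $H$, and use coordinates in the system $(\cC^{1/2}e_i')$. In these coordinates each $\xi_j$ has independent standard normal entries, $\langle v,Av\rangle=\sum h_iv_i^2$, and $\langle a_y,v\rangle=\sum a_iv_i$ with $(a_i)\in\ell^2$. Put $b_i=\delta h_i/(1+\delta h_i)$. Tilting by $e^{-\langle v_j,Av_j\rangle/2}$ changes the law of $\zeta_i+\xi_{j,i}$ to $\cN((1-b_i)\zeta_i,1-b_i)$. Therefore
\[
\overline W\ge\det(I+\delta H)^{-1/2}\exp\Big(-\frac12\sum b_i\zeta_i^2\Big)\Nb\Big(\sum\beta_i\zeta_i\Big),\qquad \beta_i=\frac{a_i(1-b_i)}{\big(\sum_ka_k^2(1-b_k)\big)^{1/2}},
\]
where $\beta=0$ if $a=0$. Note that $\sum\beta_i^2\le1$.

We have $\E\exp(\frac14\sum b_i\xi_{0,i}^2)=\prod(1-b_i/2)^{-1/2}\le2^{\sum b_i/2}$, and $\Nb(2)<1/32$. So with probability at least $15/16$,
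\[
\sum b_i\xi_{0,i}^2\le(\log4)\sum b_i+4\log32\qquad\text{and}\qquad\sum\beta_i\xi_{0,i}\le2 .
\]
On this event $\frac12\sum b_i\zeta_i^2\le\sum b_i\xi_{0,i}^2+\delta|m|^2$, and \eqref{eq:tails} gives $\Nb(\sum\beta_i\zeta_i)\ge e^{-16-\delta|m|^2}$. Moreover $(1+\delta h_i)16^{b_i}\le(1+\delta h_i)(1+15b_i)=1+16\delta h_i$. Hence
\[
\overline W\ge c_0\,e^{-2\delta|m|^2}\det(I+16\delta H)^{-1/2},\qquad c_0=e^{-16}32^{-4}.
\]

With $C_0=64e^2/c_0$ this gives $p\overline W\ge64e^{\delta\Phi(m)+1}$. By Chebyshev's inequality, $\sum_jW_j\ge p\overline W/2$ with conditional probability at least $15/16$. The claim follows from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For item 1, apply \eqref{eq:weighted} with $w=f$ and $\max\{p,\lceil p_0\rceil\}$ proposals. Then use \eqref{eq:sublinear} and the density of bounded functions in $L^2_\mu$.

For item 2 write $\nu_n=\mu_0P_p^n$. Below, $c$ and $C$ are positive absolute constants.

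\emph{Step 1: the potential decreases.} The selection probabilities have entropy at most $\log(p+1)$. So, given the cloud, the mean of $\Phi$ at the next state is at most $-\log\sum_{j=0}^pe^{-\Phi(Y_j)}+\log(p+1)$. Lemma \ref{lem:uniform} then gives
\[
P_p\Phi\le(1-\tfrac78\delta)\Phi+\log(p+1).
\]
For $n_1=\lceil2\delta^{-1}\log(1+V)\rceil$ it follows that $\nu_{n_1}(\Phi)\le3\delta^{-1}\log(3p)$.

\emph{Step 2: the density stays bounded.} By Lemma \ref{lem:uniform}, the rejection probability is at most $\frac18+\frac78\cdot\frac12=\frac9{16}$ at every state. So $k_n=d\nu_n/d\mu_0$ satisfies $k_{n+1}\le\frac9{16}k_n+pQ^2k_n$. Take norms in $L^2(\mu_0)$. Nelson's inequality and interpolation with $\|k_n\|_{L^1(\mu_0)}=1$ give
\[
\|k_{n+1}\|\le\tfrac9{16}\|k_n\|+p\|k_n\|^{2\rho^4/(1+\rho^4)}\le\tfrac9{16}\|k_n\|+p\|k_n\|^{1-\delta}.
\]
By induction $\|k_n\|\le(3p)^{1/\delta}$ for all $n$.

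Since $\Phi\ge0$, we have $d\nu_{n_1}/d\mu\le k_{n_1}e^\Phi$. Apply Markov's inequality under $\nu_{n_1}$ to $k_{n_1}$ and to $\Phi$, and condition on the event that both bounds hold. This shows that $\nu_{n_1}$ is within $\eps/4$ in total variation of an $M'$-warm law, with $\log M'\le C(\eps\delta)^{-1}\log(3p)$.

\emph{Step 3: large variances decay quickly.} This is a spectral profile argument, as in \cite{GMT06}. Let $g$ be a bounded probability density with respect to $\mu$, with $v=\Var_\mu(g)\ge64$. Put $\tilde g=(g-v/4)_+$ and $U=\{g>v/4\}$. Then $\mu(U)\le4/v$ and $\mu(\tilde g^2)\ge\mu(g^2)-v/2\ge v/2$. Also $\cE_p(\tilde g)\le\cE_p(g)$.

Take $u$ from Lemma \ref{lem:smooth} for $\tilde g$ and $w=f$, and set $\mathcal I=\int_Uu^2d\mu$. Since $\tilde g=0$ off $U$, \eqref{eq:smooth} gives
\[
\mu(u^2)\le\mathcal I+36\,\cE_p(g),\qquad v/2\le2\mathcal I+72\,\cE_p(g).
\]
The test function $\varphi=\one_U\log(v/4)$ has $\mu(e^\varphi)\le2$. The variational formula for entropy gives $\mathcal I\log(v/4)\le\Ent_\mu(u^2)+\mu(u^2)\log2$. By \eqref{eq:PI} and \eqref{eq:smooth}, $\mathcal I\log(v/8)\le313\,\cE_p(g)/\delta$. Altogether,
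\[
\cE_p(g)\ge c\,v\min\{1,\delta\log v\}.
\]

Start the chain from the $M'$-warm law of Step 2. By \eqref{eq:decay}, $\log v_{n+1}\le\log v_n-c\min\{1,\delta\log v_n\}$ as long as $v_n\ge64$. So $v_n<64$ after $C(\log M'+\delta^{-1}\log(2/\delta))$ steps. By item 1, a further $C\delta^{-1}\log(1/\eps)$ steps bring the total variation distance below $\eps/2$. Adding the three durations completes the proof.
\end{proof}

\section{Case Studies: Linear Inverse Problems}\label{sec:cases}

Let $\Phi(x)=\frac12\langle x,Ax\rangle-\langle a,x\rangle+\text{const}$, and let $h_1\ge h_2\ge\cdots$ be the eigenvalues of $H$. In the coordinates used in Lemma \ref{lem:uniform}, $\mu$ is the product of the laws $\cN(m_i,1/(1+h_i))$, where $m$ is the posterior mean. Computing coordinate by coordinate,
\begin{align}
\Delta(\delta)&=\frac12\sum_i\Big[\log(1+\delta h_i)-\frac{\delta h_i}{1+h_i}\Big]+\frac\delta2|m|^2,\label{eq:gaussDelta}\\
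\|Q\sqrt f\|_{L^2(\mu_0)}^2&\le\prod_i\Big(1+\frac{\delta(2-\delta)h_i^2}{4(1+h_i)}\Big)^{-1/2}\le\frac1{\Gamma(\delta)},\qquad \Gamma(\delta):=\prod_i\max\{1,\delta h_i/8\}^{1/2}.\label{eq:gaussb}
\end{align}
The left side of \eqref{eq:gaussb} is the Hellinger affinity between the Gaussian law $\mu(dx)Q^2(x,dy)$ and its transpose. It equals the first product when $m=0$, and a nonzero mean can only decrease it.

In the following table $n\ge1$ plays the role of the inverse noise variance.

\begin{center}
\begin{tabular}{lll}
\toprule
Problem & Spectrum & Speed-up $\sigma(p)$\\
\midrule
rank $k\ge2$ & $h_1=\dots=h_k=n$, the rest zero & $p^{2/k}$\\
severely ill-posed & $h_i=ne^{-i}$ & $\exp(2\sqrt{\log p})$\\
mildly ill-posed & $h_i=ni^{-2s}$, $s>1/2$ & $(\log(p+1))^{2s}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{Proposition}\label{prop:cases}
Suppose that $\Phi$ is bounded below and $B\le B_0$. In each case of the table, the best spectral gap of mpCN over all step sizes is of order $\min\{1,\sigma(p)/n\}$. So is the best gap over all $p$-proposal kernels. The constants depend only on $B_0$ and on $k$ or $s$.
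\end{Proposition}

\begin{proof}
Summing over $i$ in each case gives constants $c,C>0$ with the following properties. If $\delta\le c\sigma(p)/n$, then $\det(I+16\delta H)^{1/2}\le Cp$. At $\delta_*=C\sigma(p)/n$, both $\Gamma(\delta_*)\ge p$ and $\delta_*h_2\ge8$. In the second case, for example, $\frac12\sum_i\log(1+ye^{-i})$ and $\frac12\sum_i(\log y-i)_+$ are both $\frac14(\log y)^2+O(1+\log y)$ for $y\ge1$.

The lower bound is now Theorem \ref{thm:gap} with $\delta=\min\{1,c\sigma(p)/n\}$. For the upper bound, Theorem \ref{thm:lower} and \eqref{eq:gaussb} give $\Gap(P)\le\delta\min\{1,p/\Gamma(\delta)\}$. The function $\delta/\Gamma(\delta)$ is nonincreasing once $\delta h_2\ge8$. So $\Gap(P)\le\min\{1,\delta_*\}$ for every step size.
\end{proof}

The condition on $B$ holds if $\Phi$ has a minimiser of bounded Cameron--Martin norm. It can fail when the data contain noise in many directions, but Corollary \ref{cor:opt} does not need it.

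Consider the mildly ill-posed case with $|m|^2\le K_0n^{1/(2s)}$. This is the typical size for data drawn from the model, since then $\E|m|^2=\sum_ih_i/(1+h_i)$. The terms of the sum in \eqref{eq:gaussDelta} are nonnegative. Those with $\delta h_i\ge1$ are at least $\log2-\frac12$, and if $n\delta<1$ the first is at least $(\log2-\frac12)n\delta$. It follows that $\Delta(\delta)$ is of order $\min\{n\delta,(n\delta)^{1/(2s)}\}$, so \eqref{eq:growth} holds with $\kappa=1/(2s)$. The optimal warm-start mixing time is therefore of order
\[
\max\big\{1,\ n/(\log(p+1))^{2s}\big\},
\]
while every pCN chain needs order $n$ steps. These gains are compatible with the bounds of \cite{PZ24}, which concern targets that are equally constrained in all directions.

\section{Summary and Outlook}\label{sec:outlook}

For every log-concave likelihood, the entropy drop \eqref{eq:Delta} locates the number of proposals at which mpCN begins to move. From that point on, mpCN mixes from a warm start as fast as its step size allows, up to a constant. This gives the rule \eqref{eq:rule}, and under \eqref{eq:growth} it identifies the best possible mixing time for all selection rules.

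Several questions are not settled here. For general convex potentials our mixing bound needs a warm start. The bound from the prior requires Assumption \ref{ass}, and we have not proved a matching lower bound from that start. The thresholds in Theorems \ref{thm:main} and \ref{thm:lower} differ by a factor of two in $\log p$, and we do not know the best threshold over all selection rules for a given posterior. Without \eqref{eq:growth}, the optimal step may lie beyond the threshold, where the two sides of \eqref{eq:mix} need not match.

Finally, Definition \ref{def:kernel} excludes proposals that are adapted to the likelihood. Methods such as those of \cite{PZ26} use the parallel evaluations to build their proposals, and our lower bounds do not apply to them.

\end{document}
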